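\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathrm{d}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{assump}{Assumption}

\title{Bunch dynamics in epitaxial growth with elasticity effects:\\ the macroscopic limit of the discrete model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
We determine the macroscopic limit of the step-flow model of Tersoff et al.\ on a bunched vicinal surface. The model is not modified, and the scaling is the physical one in which the continuum equation of Xiang and E was derived. Let the number $N$ of steps per period tend to infinity. We prove that solutions starting within a negative power of $N$ of a staircase with finitely many bunches converge to an explicit system of coalescing bunches. The convergence has a polynomial rate, holds through all collisions, and requires no bound on the initial energy. For dipole repulsion we also find the structure of each bunch: at most times its steps lie near the rescaled zeros of a Hermite polynomial. Finally, we prove that for unequal bunches the continuum equation does not have this limit on any time scale. The two models, whose chemical potentials are consistent on smooth surfaces, therefore have different macroscopic dynamics.
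\end{abstract}

\section{Introduction}

A crystal cut at a small angle to a crystallographic plane exposes flat terraces separated by atomic steps. In a strained epitaxial film these steps attract each other at long range and repel each other at short range. An evenly spaced train is then unstable. The steps gather into bunches, and the bunches grow with time. The law of this growth matters in practice, because arrays of bunches serve as templates for nanostructures \cite{Liu1998}.

Tersoff et al.\ \cite{Tersoff1995} described the process within the theory of Burton, Cabrera, and Frank \cite{BCF}; see also \cite{Duport1995}. Choose units in which the period and the mean slope equal one, so that a period contains $N$ steps of height $1/N$. Their positions satisfy $x_i<x_{i+1}$ and $x_{i+N}=x_i+1$, and they evolve by
\begin{align}
\frac1N\frac{\D x_i}{\D t}&=F\,\frac{x_{i+1}-x_{i-1}}2+\frac{\mu_{i+1}-\mu_i}{x_{i+1}-x_i}-\frac{\mu_i-\mu_{i-1}}{x_i-x_{i-1}},\label{eq..steps}\\
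\mu_i&=\frac1N\sum_{j\in\sZ,\,j\ne i}V'(x_i-x_j),\qquad V(z)=\log|z|+\frac{\alpha}{n\,|Nz|^{n}}.\label{eq..mu}
\end{align}
Here $F\ge0$ is the deposition flux, $\alpha>0$, $n>1$, and the sum is a principal value. The logarithm is the force monopole attraction, and $n=2$ gives the force dipole repulsion. Keeping $\alpha$ fixed as $N\to\infty$ means that the equilibrium distance of two steps is comparable to the lattice constant. This is the physical scaling.

In the same scaling, Xiang and E \cite{Xiang2002,XiangE2004} expanded \eqref{eq..mu} on smooth surfaces and obtained a continuum model for the height $h$. For $F=0$ and general $n$ \cite{Luo2022} it is
\begin{equation}\label{eq..PDE}
h_t=-\Big[\pi\mathcal H(h_x)+\eps\Big(\frac1{h_x}+\gamma h_x^{n-1}\Big)h_{xx}\Big]_{xx},\qquad \eps=\frac1{2N},\quad \gamma=2(n+1)\zeta(n)\alpha,
\end{equation}
where $\mathcal H$ is the Hilbert transform.

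The rigorous theory of bunching in these models has concerned energy minimizers. Luo, Xiang, and Yip proved that discrete minimizers are bunched and found scaling laws for their energy and width \cite{Luo2016,Luo2021}. In \cite{Luo2022} they proved that the two chemical potentials are consistent on smooth surfaces, and that continuum minimizers are single bunches with a matching energy scaling. On the dynamical side, well-posedness of the continuum equation is studied in \cite{DalMaso2014,Fonseca2015,Gao2020}. The result closest to ours is due to Gao, Liu, and Lu \cite{Gao2017}. They derived \eqref{eq..PDE} with $\eps$ of order one from a modified step model, for as long as the solution is smooth and strictly monotone. They call the derivation in the physical scaling ``quite challenging (if not impossible)''.

A few other works bear on the problem. A continuum limit without step attraction is studied in \cite{AlHajj2011}. Simulations of decaying crystal shapes show that step models and continuum models can disagree near facets \cite{Israeli2004,Margetis2006}. Limits that continue through collisions are known for Ginzburg--Landau vortices \cite{BOS2007,Serfaty2007} and for annihilating charges on a line \cite{vMPP2022}. Those flows have a local mobility. In \eqref{eq..steps}, by contrast, a single stray step sets the chemical potential on two entire terraces, and so affects the macroscopic motion at leading order.

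In this paper we find the limit of \eqref{eq..steps} as $N\to\infty$ for bunched surfaces. Each bunch keeps its height, moves by an explicit law, and merges with the bunches it meets. This gives a proof, and an equation, for the coalescence mechanism seen in the simulations of \cite{Tersoff1995}. We then identify the profile of a bunch when $n=2$, and we show that \eqref{eq..PDE} does not reproduce the limit. We do not treat the earlier stage in which the first bunches emerge from a nearly uniform train.

\section{Main results}

The height function of a step configuration is $h^N(x)=i/N$ for $x_i\le x<x_{i+1}$. The difference of two height functions is periodic, and $\norm{\cdot}_1$ denotes its $L^1$ norm over a period.

\medskip
\textbf{(i) The macroscopic limit of the step dynamics.}
Fix $K\ge1$ and strictly increasing terrace heights $(H_j)_{j\in\sZ}$ with $H_{j+K}=H_j+1$. The $j$th bunch has height $M_j=H_j-H_{j-1}$. A \emph{bunch configuration} is a strictly increasing sequence $Y=(y_j)_{j\in\sZ}$ with $y_{j+K}=y_j+1$. Its staircase and its smallest gap are
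\[
h_Y(x)=H_j\quad\text{for }y_j\le x<y_{j+1},\qquad \ell(Y)=\min_j\,(y_{j+1}-y_j).
\]
The \emph{bunch dynamics} is the system $\dot y_j=b_j(Y)$, where
\begin{equation}\label{eq..bunch}
\begin{aligned}
M_j\,b_j(Y)&=F\,\frac{y_{j+1}-y_{j-1}}2+\frac{\bar\mu_{j+1}-\bar\mu_j}{y_{j+1}-y_j}-\frac{\bar\mu_j-\bar\mu_{j-1}}{y_j-y_{j-1}},\\
\bar\mu_j(Y)&=\sum_{k=j+1}^{j+K-1}M_k\,\pi\cot\pi(y_j-y_k).
\end{aligned}
\end{equation}
Bunches that meet are replaced by a single bunch, whose height is the sum of their heights.

\begin{thm}[bunch dynamics: global solution]\label{thm..ODE}
For every configuration $Y^0$, the bunch dynamics has a unique solution for all $t\ge0$. It has at most $K-1$ collision times, and its staircase $\bar h(t)$ is continuous in $\norm{\cdot}_1$. If $F=0$, then \eqref{eq..bunch} has exactly one equilibrium up to translation, and every other solution reaches a collision in finite time.
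\end{thm}

\begin{assump}[bunched initial data]\label{assump..data}
There are a bunch configuration $Y^0$ and a number $\beta>0$ such that $\norm{h^N(0)-h_{Y^0}}_1\le N^{-\beta}$ for all large $N$.
\end{assump}

The exponent $\beta$ may be arbitrarily small. The bunches may be far wider or far narrower than in equilibrium, the energy is unrestricted, and on the order of $N^{1-\beta}$ steps may lie anywhere on the terraces. Our main result is the following.

\begin{thm}[macroscopic limit through collisions]\label{thm..limit}
Let $n>1$, $\alpha>0$, $F\ge0$, and suppose that Assumption \ref{assump..data} holds. Then there is $\beta'>0$ such that, for every $T>0$ and all sufficiently large $N$, the solution of \eqref{eq..steps} satisfies
\[
\sup_{0\le t\le T}\norm{h^N(t)-\bar h(t)}_1\le N^{-\beta'}.
\]
\end{thm}

The limit does not depend on $n$ or $\alpha$. For example, when $F=0$ the distance $l$ between two bunches obeys
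\begin{equation}\label{eq..two}
\dot l=-\frac{\pi\cot\pi l}{M_1M_2\,l(1-l)}.
\end{equation}
If $l(0)<\frac12$, they merge at a finite time $T_*$, with $l^3\sim3(T_*-t)/(M_1M_2)$.

\medskip
\textbf{(ii) The profile of a bunch.}
Let $\xi^{(k)}_1<\dots<\xi^{(k)}_k$ be the zeros of the $k$th Hermite polynomial for the weight $e^{-\xi^2}$, and put $a_N=\sqrt{\alpha/2}\,/N$.

\begin{thm}[bunch profile: Hermite zeros]\label{thm..profile}
Let $n=2$.
\begin{enumerate}
\item[(a)] Points $x_1<\dots<x_k$ on the line satisfy $\sum_{j\ne i}V'(x_i-x_j)=0$ for all $i$ if and only if $x_i=\bar x+a_N\xi_i^{(k)}$ for some $\bar x\in\sR$.
\item[(b)] In Theorem \ref{thm..limit}, $\beta'$ can be chosen so that the following holds for all $t\in[0,T]$ outside a set of measure at most $N^{-\beta'}$. For each bunch of $\bar h(t)$, with height $M$ and position $y$, there are consecutive steps $x_{i_0+1},\dots,x_{i_0+k}$, with mean $\bar x$, such that
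\[
\Big|\frac kN-M\Big|+|\bar x-y|\le N^{-\beta'},\qquad \max_{1\le i\le k}\big|x_{i_0+i}-\bar x-a_N\xi_i^{(k)}\big|\le N^{-6/5}.
\]
\end{enumerate}
\end{thm}

By the classical asymptotics of Hermite zeros, the step density in a bunch is thus asymptotically a semicircle law of half-width $\sqrt{\alpha M/N}$. Part (a) solves exactly the finite $(0,2)$ minimization problem whose scaling laws were found in \cite{Luo2016}. Its proof uses identities of Stieltjes and Calogero \cite{Szego,Calogero1977}.

\medskip
\textbf{(iii) Comparison with the continuum model.}
Let $h^\eps$ solve \eqref{eq..PDE}, in the gradient flow sense recalled in Section \ref{sec..continuum}. Its initial datum is obtained from $h_{Y^0}$ by replacing each jump with a centered linear ramp of width $\eps^{1/n}$, the natural width of a bunch. Discretizing this datum gives steps that satisfy Assumption \ref{assump..data}, so the two models can be started from the same surface.

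\begin{thm}[the continuum model has a different dynamics]\label{thm..continuum}
Let $n>1$ and $\gamma>0$, and suppose that $M_1,\dots,M_K$ are not all equal. There is $C>0$ such that, for every configuration $Y$ with the same terrace heights as $Y^0$,
\[
\liminf_{\eps\to0}\ \inf_{s\ge C/|\log\eps|}\norm{h^\eps(s)-h_Y}_1>0.
\]
If $Y\ne Y^0$, the infimum may be taken over all $s\ge0$. In particular, if $F=0$, $\eps=1/(2N)$, and Assumption \ref{assump..data} holds, then
\[
\liminf_{N\to\infty}\norm{h^N(t)-h^\eps(t)}_1>0
\]
for every $t>0$ before the first collision.
\end{thm}

The second assertion shows that no change of time variable makes \eqref{eq..PDE} follow a moving solution of \eqref{eq..bunch} with unequal bunches. For two unequal bunches at distance $\frac12$, equation \eqref{eq..two} has no collision, and the models disagree at every positive time.

The paper proceeds as follows. Section \ref{sec..ODE} treats the bunch dynamics (Theorem \ref{thm..ODE}). Section \ref{sec..estimates} bounds the chemical potential of an individual step. Section \ref{sec..limit} uses this bound to show that bunches keep their heights, and then proves Theorem \ref{thm..limit}. Theorems \ref{thm..profile} and \ref{thm..continuum} are proved in Sections \ref{sec..profile} and \ref{sec..continuum}.

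Unless stated otherwise, constants $C,c>0$ may depend on $n,\alpha,\gamma,F,T,\beta$ and the initial staircase, but not on $N$ or $\eps$. We always take $N$ large, and we use the maximum norm for vectors.

\section{The bunch dynamics}\label{sec..ODE}

The first estimate below will show that errors grow only polynomially as a collision approaches.

\begin{prop}[approach to a collision]\label{prop..collision}
Let $Y(t)$ solve $\dot Y=b(Y)$ on a maximal interval $[0,T_*)$, and write $\ell(t)=\ell(Y(t))$. There are $C,\kappa,\ell_0>0$, depending only on $F$ and the heights, such that
\begin{gather}
\int_0^t\ell(s)^{-3}\,\D s\le C\big(1+t+|\log\ell(t)|\big),\label{eq..lcube}\\
T_*-t+\int_t^{T_*}|\dot Y|\,\D s\le C\ell(t)^\kappa\qquad\text{if }\ell(t)\le\ell_0.\label{eq..remaining}
\end{gather}
\end{prop}

\begin{proof}
The case $K=1$ is trivial. For $K\ge2$ put
\[
U=-\sum_{1\le j<k\le K}M_jM_k\log|\sin\pi(y_j-y_k)|\ge0,
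\]
so that $c|\log\ell|-C\le U\le|\log\ell|$. Let $\bar\mu$ be the piecewise linear function with $\bar\mu(y_j)=\bar\mu_j$, and let $\bar D=\int_0^1\bar\mu_x^2$. Since $\sum_{j=1}^KM_j\bar\mu_j=0$, we have $\norm{\bar\mu}_\infty\le\bar D^{1/2}$. Summation by parts gives
\begin{equation}\label{eq..Udot}
\dot U=\bar D-F\int_0^1\bar\mu\,\D x\ge\tfrac12\bar D-\tfrac12F^2.
\end{equation}

We claim that $\bar D\ge c\ell^{-3}$ when $\ell$ is small. Let $M_*=\min_jM_j$ and $\Lambda=4K/M_*$. One of the $K$ intervals $(\Lambda^p\ell,\Lambda^{p+1}\ell]$, $0\le p<K$, contains no gap length. Take the maximal group $y_j,\dots,y_k$ that contains a chosen shortest gap and has all its gaps at most $\Lambda^p\ell$. Its width satisfies $w\le K\Lambda^p\ell\le\frac14$, and every other bunch is at distance at least $\Lambda w/K$ from it. We have $\pi\cot\pi z\ge1/(2z)$ on $(0,\frac14]$, and $|\pi\cot\pi z|\le1/\operatorname{dist}(z,\sZ)$. Hence
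\[
\bar\mu_k-\bar\mu_j\ge\frac{M_*}{w}-\frac{2K}{\Lambda w}=\frac{M_*}{2w},
\]
and $\bar D\ge(\bar\mu_k-\bar\mu_j)^2/w\ge c\ell^{-3}$.

Therefore $\dot U\ge c\ell^{-3}-C$ for all $\ell$, and \eqref{eq..lcube} follows. Once $U$ exceeds a large constant, $\ell\le e^{-U}$ is small, so $\dot U\ge c\ell^{-3}$ from then on. In this range
\[
1+|\dot Y|\le C\ell^{-2}\le C\ell\,\dot U\le Ce^{-U}\dot U.
\]
Integrating bounds the left side of \eqref{eq..remaining} by $Ce^{-U(t)}\le C\ell(t)^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm..ODE}]
If $T_*<\infty$, then $\ell$ is not bounded away from zero. By \eqref{eq..remaining}, $Y(t)$ has a limit at $T_*$, in which some positions coincide. We merge them and restart with fewer bunches. This happens at most $K-1$ times.

Let $F=0$. By \eqref{eq..Udot}, the equilibria are the critical points of $U$. Modulo translations, $U$ is strictly convex on a bounded convex set and tends to $+\infty$ at its boundary. It therefore has one critical point, which is its minimum. Along a solution without collision, $\ell>\ell_0$ and $\int_0^\infty\bar D\,\D t<\infty$. Such a solution approaches the minimum of $U$ along a sequence of times. As $U$ is nondecreasing, the solution must have started there.
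\end{proof}

\section{Estimates for the discrete model}\label{sec..estimates}

Write $l_i=x_{i+1}-x_i$ and $\rho=\frac1N\sum_{i\in\sZ}\delta_{x_i}$. We call $\rho(J)$ the mass of a set $J$. Let $\mu$ be the piecewise linear function with $\mu(x_i)=\mu_i$. The dissipation and the energy are
\[
D=\int_0^1\mu_x^2\,\D x,\qquad E_N=\frac1{N^2}\sum_{1\le i<j\le N}\log|\sin\pi(x_i-x_j)|+P,
\]
where $P=\frac{\alpha}{nN^{n+2}}\sum_{i=1}^N\sum_{j>i}(x_j-x_i)^{-n}$ is the repulsive part. The periodized force is odd and satisfies
\[
V'_\#(z):=\sum_{k\in\sZ}V'(z+k)=\pi\cot\pi z+O\big(N^{-n}\operatorname{dist}(z,\sZ)^{-n-1}\big).
\]
Thus $\mu_i=N\partial E_N/\partial x_i$ and $\sum_{i=1}^N\mu_i=0$, whence $\norm{\mu}_\infty\le\sqrt D$. Summation by parts gives
\begin{gather}
\dot E_N=-D+F\int_0^1\mu\,\D x\le-D+F\sqrt D,\label{eq..energy}\\
\frac{\D}{\D t}\int\varphi\,h^N\,\D x=\int\varphi_x\mu_x\,\D x-F\sum_i\varphi(x_i)\frac{l_i+l_{i-1}}2.\label{eq..weak}
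\end{gather}
In \eqref{eq..weak}, either $\varphi\in H^1(\sR)$ has compact support, or $\varphi$ is periodic and the integrals and the sum are taken over a period.

Each pair of steps contributes at least $-N^{-2}(\log N+C)$ to $E_N$, and its contribution tends to $+\infty$ when the two steps meet. Hence $E_N\ge-C\log N$, and solutions of \eqref{eq..steps} are global and remain ordered.

We shall also use that a periodic function $g$ with total variation at most $2$ per period satisfies
\begin{equation}\label{eq..interp}
\norm{g}_1\le C\big(\sigma+\sigma^{-1}\norm{g}_{H^{-1}}\big),\qquad0<\sigma\le1.
\end{equation}
This follows by mollifying $g$ at scale $\sigma$.

\begin{prop}[initial layer and total dissipation]\label{prop..dissipation}
For arbitrary initial data there is $t_0\le CN^{-1/n}$ such that
\begin{equation}\label{eq..budget}
\int_{t_0}^TD\,\D t\le C\log N.
\end{equation}
Moreover, if $0\le s\le t\le T$ and $t-s\le1/\log N$, then
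\begin{equation}\label{eq..holder}
\norm{h^N(t)-h^N(s)}_1\le CN^{-1/(2n)}+C\big((t-s)\log N\big)^{1/4}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $E_N\ge1$, so that $P\ge E_N\ge1$. Jensen's inequality gives $(x_{i+p}-x_i)^{-n}\le p^{-n-1}\sum_{q=0}^{p-1}l_{i+q}^{-n}$. Hence the nearest-neighbor terms of $P$ sum to at least $P/\zeta(n)$. Call a terrace short if $Nl_i\le C_0(NP)^{-1/n}$. For $C_0$ large, the short terraces alone contribute at least $P/(2\zeta(n))$. Their union $\Sigma$ has measure $\sigma\le C_0(NP)^{-1/n}$ per period.

Move the steps along the periodic field $\chi(x)=\int_0^x(\mathbf 1_\Sigma-\sigma)$. It satisfies $|\chi|\le\sigma$ and $-\sigma\le\chi'\le1$. The derivative of the logarithmic part of $E_N$ is at most $\frac12$. The derivative of $P$ is at most $n\sigma P-nP/(2\zeta(n))\le-cP$. Consequently
\[
cP-\tfrac12\le\Big|\frac1N\sum_{i=1}^N\mu_i\chi(x_i)\Big|\le\sigma\sqrt D.
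\]
So there is $C_1$ such that $\sqrt D\ge cN^{1/n}E_N^{1+1/n}$ whenever $E_N\ge C_1$. In that range $D\ge1$ and $\dot E_N\le-D/2$. If $t_0$ is the first time at which $E_N\le C_1$, then
\[
t_0\le\int_0^{t_0}\sqrt D\,\D t\le CN^{-1/n}\int_{C_1}^\infty E^{-1-1/n}\,\D E\le CN^{-1/n}.
\]
Now \eqref{eq..energy} and $E_N\ge-C\log N$ give \eqref{eq..budget}. By \eqref{eq..weak},
\[
\norm{h^N(t)-h^N(s)}_{H^{-1}}\le C\int_s^t(1+\sqrt D)\le CN^{-1/n}+C\big((t-s)\log N\big)^{1/2}.
\]
Together with \eqref{eq..interp}, this proves \eqref{eq..holder}.
\end{proof}

Internal forces cancel when $\mu_i$ is averaged over a block of steps. We need to choose the ends of the block so that the forces across them are small in proportion to the number of steps in the block, however small that number is.

\begin{prop}[choice of a cut]\label{prop..cut}
Let $z_1<\dots<z_L$, and let $J$ be an open interval of length $r$. There is $a\in J\setminus\{z_1,\dots,z_L\}$ such that, with $k=\#\{i:z_i<a\}$,
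\[
\sum_{i\le k<j}\frac1{z_j-z_i}\le\frac{CkL}r,\qquad\sum_{i\le k<j}\frac1{(z_j-z_i)^{n+1}}\le\frac{CkL^n}{r^{n+1}}.
\]
\end{prop}

\begin{proof}
The measure $\sum_i(\sqrt i-\sqrt{i-1})\delta_{z_i}$ has total mass $\sqrt L$. By the maximal inequality of Appendix \ref{app..maximal}, there is $a\in J$ at which its maximal function is at most $4\sqrt L/r$. For $i\le k<j$ it follows that
\[
\frac{4\sqrt L}r(z_j-z_i)\ge\sqrt j-\sqrt{i-1}\ge\frac{j-i}{2\sqrt j}.
\]
For fixed $p=j-i$ there are at most $\min(p,k)$ such pairs, and each has $j\le k+p$. Over these pairs, $\sum\sqrt j\le2k\sqrt p$ and $\sum j\le2kp$. The first sum in the statement is therefore at most $16k\sqrt L\,r^{-1}\sum_{p\le L}p^{-1/2}\le32kL/r$. Since $j^{(n+1)/2}\le L^{(n-1)/2}j$, the second is at most $2\zeta(n)(8/r)^{n+1}kL^n$.
\end{proof}

From now on we write
\[
r_0=N^{-1/(n+2)},\qquad\omega=\sqrt{r_0D}.
\]
Note that $N^{-1}r_0^{-n-1}=r_0$.

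\begin{prop}[chemical potential of a single step]\label{prop..single}
For every step configuration, every $i$, and $0<r<R\le\frac18$,
\begin{equation}\label{eq..single}
\begin{aligned}
\mu_i\ge{}&\int_{[x_i-\frac12,\,x_i-2r_0)}\frac{\D\rho(x)}{x_i+r-x}-\int_{(x_i+R,\,x_i+\frac12)}\frac{\D\rho(x)}{x-x_i-r}\\
&-\frac Cr\,\rho([x_i-2r_0,x_i+R])-\sqrt r\,\norm{\mu_x}_{L^2(x_i,x_i+r)}-C(1+\omega).
\end{aligned}
\end{equation}
If $l_i>R$, this holds with $r=0$ and without the third and fourth terms. The reflection $x\mapsto-x$, $\mu\mapsto-\mu$ gives corresponding upper bounds.
\end{prop}

\begin{proof}
The function $V'_\#-V'$ is bounded on $[-\frac58,\frac58]$. So for steps within $\frac18$ of $x_i$ we may restrict the sum \eqref{eq..mu} to $x_j\in[x_i-\frac12,x_i+\frac12)$, with an error $O(1)$.

Apply Proposition \ref{prop..cut}, reflected, to the steps in $[x_i-\frac12,x_i]$, and obtain a cut $a\in(x_i-2r_0,x_i-r_0)$. Then apply it to the steps in $(a,x_i+R]$, and obtain a cut $a'\in(x_i,x_i+r)$. Let $B$ be the set of steps in $(a,a')$. The mean of $\mu$ over $B$ involves only forces from outside $B$.

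Consider the steps to the left of $a$. Their attraction contributes at least the first integral in \eqref{eq..single}. By the choice of $a$, their repulsion on the steps in $(a,x_i]$ is on average at most $CN^{-1}r_0^{-n-1}=Cr_0$. The same bound holds for each remaining step of $B$, since such a step is at distance at least $r_0$ from $a$.

Now consider the steps to the right of $a'$. Their repulsion contributes a nonnegative amount. By the choice of $a'$, the attraction of those in $(a',x_i+R]$ is bounded by the third term. The attraction of the others is bounded by the second integral.

Finally, $\mu_i$ differs from the mean over $B$ by at most $\sqrt{2r_0D}+\sqrt r\norm{\mu_x}_{L^2(x_i,x_i+r)}$. If $l_i>R$, take $B$ to be the steps in $(a,x_i]$; no second cut is needed.
\end{proof}

\section{The macroscopic limit}\label{sec..limit}

Fix terrace heights $(H_j)$. We follow each bunch by marking a step in its middle:
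\[
y_j(t)=x_{i_j}(t),\qquad i_j=\lfloor N(H_{j-1}+H_j)/2\rfloor.
\]
In this section and the next, $Y(t)$ denotes the marked steps and $\bar Y(t)$ denotes the solution of the bunch dynamics.

The main task is to show that the terrace heights do not change. The energy inequality alone does not give this, because moving mass $m$ from a smaller bunch to a larger one releases energy of order $m\log N$. We use a truncated second moment instead. Localized moments are familiar from vortex dynamics \cite{Marchioro1993}, and the selection of one good scale among logarithmically many is standard in Ginzburg--Landau theory. Here the derivative of the moment is a difference of terrace chemical potentials extrapolated to the bunch, and Proposition \ref{prop..single} gives this difference a sign.

\begin{prop}[conservation of the terrace heights]\label{prop..heights}
Let $0<\beta\le\frac1{4(n+2)}$ and $t_1\in[t_0,T]$. Suppose that $\norm{h^N(t_1)-h_{Y^1}}_1\le N^{-\beta}$ for some configuration $Y^1$. Then $|Y(t_1)-Y^1|\le CN^{-\beta}$, and there is $d\in[N^{-\beta/2},N^{-\beta/4}]$ with the following property. If $t_2\le T$ and $\ell(Y(t))\ge N^{-\beta/8}$ on $[t_1,t_2]$, then on that interval
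\begin{equation}\label{eq..heights}
|h^N(y_j+5d)-H_j|+|h^N(y_j-5d)-H_{j-1}|\le Cd\qquad\text{for all }j.
\end{equation}
In particular, the window $J_j=(y_j-5d,y_j+5d]$ has mass $M_j+O(d)$, the mass outside the windows is $O(d)$ per period, and $\norm{h^N(t)-h_{Y(t)}}_1\le Cd$.
\end{prop}

\begin{proof}
Between $y_j(t_1)$ and $y_j^1$ we have $|h^N(t_1)-h_{Y^1}|\ge M_j/3$. This gives the first claim. Until Step 6, $d$ is any number in $[N^{-\beta/2},N^{-\beta/4}]$. Thus $r_0\le d^8$, and $\ell(Y)\ge\sqrt d$ on $[t_1,t_2]$.

\smallskip
1. \emph{The functional.} Fix $\theta_0\in C^2(\sR)$, monotone on each half-line, with
\[
\theta_0(z)=1\quad(|z|\le1),\qquad\theta_0(z)=(2-|z|)_+^{24}\quad(|z|\ge\tfrac32).
\]
Choose it so that $\int_0^\infty z\theta_0(z)\,\D z\ne\int_0^\infty z\theta_0(-z)\,\D z$. Let $\theta$ be $\theta_0$ or its reflection. Put
\[
\psi(z)=\int_0^zz'\theta(z')\,\D z'\ge\tfrac12\min(z^2,1),\qquad c_\pm=\psi(\pm2).
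\]
Set $e_j^+=H_j-h^N(y_j+5d)$ and $e_j^-=h^N(y_j-5d)-H_{j-1}$. For $|y-y_j|\le d$ define
\begin{equation}\label{eq..G}
\begin{aligned}
G_j^\theta(t,y)&=c_+H_j-c_-H_{j-1}-\int_\sR z\theta(z)\,h^N(y+zd,t)\,\D z\\
&=c_+e_j^++c_-e_j^-+\int_{J_j}\psi\Big(\frac{x-y}d\Big)\,\D\rho(x).
\end{aligned}
\end{equation}
The second line is an integration by parts. Define the locally Lipschitz functions
\[
G_j^\theta(t)=\min_{|y-y_j(t)|\le d}G_j^\theta(t,y),\qquad\delta(t)=d+\max_{j,\theta}G_j^\theta(t).
\]

Reflecting $\theta$ interchanges $c_+$ and $c_-$. Also, $e_j^++e_{j+1}^-$ is the mass between $J_j$ and $J_{j+1}$. Hence the $2K$ numbers $c_+e_j^++c_-e_j^-$, one for each $j$ and $\theta$, have a nonnegative sum. Each is at most $\delta-d$. So $\delta\ge d$, and each is at least $-2K\delta$. Since $c_+\ne c_-$, we can solve for $e_j^\pm$. For every minimizer $y$ of $G_j^\theta(t,\cdot)$ we obtain
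\begin{equation}\label{eq..coercive}
|e_j^+|+|e_j^-|+\int_{J_j}\min\Big\{\frac{(x-y)^2}{d^2},1\Big\}\,\D\rho\le C\delta.
\end{equation}
Taking $y=y_j^1$ in the first line of \eqref{eq..G} gives $\delta(t_1)\le d+2N^{-\beta}/d\le3d$. It remains to prove that $\delta\le Cd$ on $[t_1,t_2]$.

In Steps 2--5 we assume $\delta\le\sqrt d$, and we fix $t$, $j$, $\theta$ and a minimizer $y$. Write $M=M_j$. The window $J_j$ has mass at least $M/3$ on each side of the marked step. So \eqref{eq..coercive} gives $|y-y_j|\le Cd\sqrt\delta<d/8$, and the minimizer is interior.

\smallskip
2. \emph{The time derivative.} Introduce the variables
\[
z=\frac{x-y}d,\qquad u(z)=d\,\mu(x),\qquad\cD=\int_{1/4\le|z|\le4}u'(z)^2\,\D z.
\]
Let $z_i$ and $u_i$ be the values at the steps, and regard $\rho$ as a measure in $z$. The \emph{core} consists of the steps $z_{p'}<\dots<z_p$ in $[-1,1]$. Let $\bar z$ be their mean, and let $\theta_*=\max\{\theta(z_{p'-1}),\theta(z_{p+1})\}$. The condition $\partial_yG_j^\theta=0$ says that $\int z\theta\,\D\rho=0$. Hence
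\begin{equation}\label{eq..zbar}
|\bar z|\le C\delta\theta_*.
\end{equation}

Because $y$ is an interior minimizer, $\frac{\D}{\D t}G_j^\theta(t)=\partial_tG_j^\theta(t,y)$ whenever the left side exists. Define
\[
A(z)=u(z)-(z-\bar z)u'(z).
\]
This function is constant on each terrace: it is the chemical potential of that terrace, extrapolated linearly to $\bar z$. We have $\int(z\theta)'u'=\int(-\theta')(u-zu')$. Therefore \eqref{eq..weak} and \eqref{eq..zbar} give
\begin{equation}\label{eq..Gdot}
-d^3\frac{\D G_j^\theta}{\D t}\ge S_++S_--C\delta\theta_*\sqrt{\cD}-Fd^2\max_i|z_i\theta(z_i)|,
\end{equation}
where
\[
S_+=\int_1^2(-\theta')A\,\D z,\qquad S_-=\int_{-2}^{-1}(-\theta')A\,\D z.
\]

\smallskip
3. \emph{Bounds at individual steps.} Put
\[
\nu=\delta^{1/3}(1+\cD)^{1/3}+d\omega,
\]
and let $q$ be the first index with $z_q>2$. We apply Proposition \ref{prop..single} with $R=d/8$ and multiply by $d$. By \eqref{eq..coercive},
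\[
\rho(\{|z|\le\tfrac14\})=M+O(\delta),\qquad\int_{|z|\le1/4}|z|\,\D\rho\le C\sqrt\delta,
\]
and the other steps with $|x-y|\le\sqrt d/2$ have mass $O(\delta)$. In each application below, these other steps contribute $O(\delta)$ to the second integral in \eqref{eq..single}, and the steps farther away contribute $O(\sqrt d)$. Both errors are $O(\nu)$.

If $\frac12\le|z_i|\le3$, take $r=d\,\delta^{2/3}(1+\cD)^{-1/3}$. The third and fourth terms of \eqref{eq..single} are then bounded by $C\delta d/r$ and $(r\cD/d)^{1/2}$, both $O(\nu)$. Using the lower and the upper bound, we find
\begin{equation}\label{eq..mid}
\Big|u_i-\frac M{z_i}\Big|\le C\nu\qquad\text{if }\tfrac12\le|z_i|\le3.
\end{equation}
If $z_q>3$, the terrace to its left is longer than $R$, and the upper bound with $r=0$ applies. If $z_q\le3$, we use \eqref{eq..mid}. In both cases
\begin{equation}\label{eq..last}
u_q\le M/2+C\nu.
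\end{equation}
If $z_p<\frac12$, the lower bound with $r=0$ gives
\begin{equation}\label{eq..first}
u_p\ge\int_{[-1,\,z_p-2r_0/d)}\frac{\D\rho(z)}{z_p-z}-C\nu.
\end{equation}
This integral is at least $\sigma_+:=\frac14\rho([-1,z_p-2r_0/d))$. For every value of $z_p$ we have $0\le\sigma_+\le M/2$. If $\delta^{1/3}\le z_p<\frac12$, the integral is at least $M-C\delta^{1/3}$, by \eqref{eq..coercive} and Chebyshev's inequality.

\smallskip
4. \emph{One side of the bunch.} Define comparison values
\[
v_i=\frac M{\min(z_i,2)}\quad(p<i\le q),\qquad
v_p=\begin{cases}M,&z_p\ge\delta^{1/3},\\ \sigma_+,&z_p<\delta^{1/3}.\end{cases}
\]
By \eqref{eq..mid}--\eqref{eq..first}, $u_i\ge v_i-C\nu$ for $p\le i<q$, and $u_i\le v_i+C\nu$ for $p<i\le q$. On the terrace $(z_i,z_{i+1})$ with $i\ge p$,
\begin{equation}\label{eq..A}
A=u_i+(z_i-\bar z)\frac{u_i-u_{i+1}}{z_{i+1}-z_i},\qquad z_i\ge\bar z.
\end{equation}
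Replacing $u_p$ by $\min(u_p,v_p)$ and $u_q$ by $\max(u_q,v_q)$ therefore does not increase $A$ on $(z_p,z_q)$. After this replacement, $|u-v|\le C\nu$ on $[1,2]$, where $v$ is the piecewise linear interpolant of the $v_i$. Let $A_v=v-(z-\bar z)v'$. Integrating the term with $(u-v)'$ by parts and using the form of $\theta$ near $2$, we obtain
\[
\int_{z_*}^2(-\theta')A\,\D z\ge\int_{z_*}^2(-\theta')A_v\,\D z-C\nu(2-z_*)^{23},\qquad1\le z_*\le2.
\]

We bound $A_v$ by formula \eqref{eq..A} for $v$. For $p<i<q$ we have $v_i\ge v_{i+1}$, so $A_v\ge v_i\ge M/2$ on $(z_i,z_{i+1})$. The same holds for $i=p$ if $z_p\ge\delta^{1/3}$. Otherwise $z_p-\bar z\le C\delta^{1/3}$ and $z_{p+1}-z_p\ge\frac12$, so $A_v\ge\sigma_+-C\nu$ on $(z_p,z_{p+1})$. With $\eta_+=(2-z_{p+1})_+$, we conclude that
\begin{gather}
S_+\ge\max\{\sigma_+,\tfrac M2\theta(z_{p+1})\}-C\nu,\label{eq..S1}\\
\int_{2-\eta_+}^2(-\theta')A\,\D z\ge\tfrac M2\theta(z_{p+1})-C\nu\eta_+^{23}.\label{eq..S2}
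\end{gather}
By reflection, the analogous bounds hold on the left, with quantities $\sigma_-$ and $\eta_-$.

\smallskip
5. \emph{Both sides together.} Suppose first that the core has width greater than $4r_0/d$, or that some step satisfies $1<|z_i|\le\frac32$. If the core is that wide, each of its steps is farther than $2r_0/d$ from one of its ends, so $\sigma_++\sigma_-\ge M/8$. In either situation \eqref{eq..S1} gives $S_++S_-\ge c-C\nu$. In this case we set $\eta=1$.

In the remaining case set $\eta=\max(\eta_+,\eta_-)$, so that $\theta_*=\eta^{24}$. The two terraces adjacent to the core have $z$-length at least $1$, so $|u'|\le d^{3/2}\sqrt D$ on them. Let $A_+$ and $A_-$ be the values of $A$ on these terraces. Since the core has width at most $4r_0/d$,
\[
|A_+-u_p|+|u_p-u_{p'}|+|u_{p'}-A_-|\le Cd\omega.
\]
Also $u_p\ge-C\nu$ and $u_{p'}\le C\nu$, by \eqref{eq..first} and its reflection. Hence $|A_\pm|\le C\nu$. Now
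\[
S_+=A_++\int_{2-\eta_+}^2(-\theta')(A-A_+)\,\D z,
\]
and $S_-$ has the corresponding form with leading term $-A_-$. The leading terms cancel up to $Cd\omega$, and \eqref{eq..S2} yields
\[
S_++S_-\ge\tfrac M2\eta^{24}-C\nu\eta^{23}-Cd\omega.
\]
Moreover, $\max_i|z_i\theta(z_i)|\le C\eta^{24}+4r_0/d$ by \eqref{eq..zbar}.

In both cases $\nu\le(\delta\cD)^{1/3}+d^{1/6}+d\omega$, so \eqref{eq..Gdot} gives
\[
-d^3\frac{\D G_j^\theta}{\D t}\ge c\eta^{24}-C\big((\delta\cD)^{1/3}+d^{1/6}\big)\eta^{23}-C\big(\delta\sqrt{\cD}+d^2\big)\eta^{24}-C(d\omega+d^4).
\]
Since $0\le\eta\le1$, Young's inequality gives, for every $s>0$,
\[
(\delta\cD)^{1/3}\eta^{23}\le s\eta^{24}+C_s\delta\cD,\qquad d^{1/6}\eta^{23}\le s\eta^{24}+C_sd^4,\qquad\delta\sqrt{\cD}\,\eta^{24}\le s\eta^{24}+C_s\delta\cD.
\]
Hence $-d^3\frac{\D}{\D t}G_j^\theta\ge-C(\delta\cD+d^4+d\omega)$. We also have $\omega\le d^4\sqrt D$. It follows that, for almost every $t\in[t_1,t_2]$ with $\delta\le\sqrt d$,
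\begin{equation}\label{eq..gronwall}
\dot\delta\le C\big(D_d\,\delta+d+d^2\sqrt D\big),\qquad D_d:=\sum_{j=1}^K\int_{d/8\le|x-y_j|\le8d}\mu_x^2\,\D x.
\end{equation}

\smallskip
6. \emph{Choice of $d$.} The interval $[N^{-\beta/2},N^{-\beta/4}]$ contains at least $c\log N$ integer powers of $2$. The sum of $D_d$ over these values is at most $7KD$. By \eqref{eq..budget}, one of them satisfies $\int_{t_1}^TD_d\,\D t\le C$. For this $d$, Gronwall's inequality and \eqref{eq..gronwall} give $\delta\le Cd$ as long as $\delta\le\sqrt d$. By continuity, $\delta\le Cd$ on all of $[t_1,t_2]$. Then \eqref{eq..coercive} gives \eqref{eq..heights}.
\end{proof}

With the heights under control, we can identify the motion of the marked steps.

\begin{prop}[approximate equation of motion]\label{prop..motion}
In the setting of Proposition \ref{prop..heights}, suppose that $\ell(Y(t))\ge\lambda$ on $[t_1,t_2]$, where $N^{-\beta/100}\le\lambda\le1$. Then on that interval
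\[
\Big|Y(t)-Y(t_1)-\int_{t_1}^tb(Y(s))\,\D s\Big|\le C\lambda^{-3}N^{-\beta/64}\log N.
\]
\end{prop}

\begin{proof}
Put $r=d^{1/8}$ and $\tau=d^{1/2}$. Note that $\lambda\ge d^{1/25}\gg r$.

1. We first show that, at each time,
\begin{equation}\label{eq..value}
|\mu(x)-\bar\mu_j(Y)|\le C\sqrt r\,(1+\sqrt D)\qquad\text{for }|x-y_j|\le2r.
\end{equation}
Apply Proposition \ref{prop..cut} to the $O(dN)$ steps in $(y_j+r/2,y_j+3r)$, and obtain a cut in $(y_j+r,y_j+2r)$. Do the same on the left. Let $B$ be the block between the cuts. Then $|B|/N=M_j+O(d)$, and
\[
\frac1N\sum_{i\in B}\mu_i=\frac1{N^2}\sum_{i\in B,\ k\notin B}V'_\#(x_i-x_k),
\]
where $k$ runs over the other steps of one period.

Pairs at distance less than $r/2$ modulo $1$ straddle a cut, and they contribute $O(d^2/r+r_0)$. For all other pairs the repulsion contributes $O(r_0)$. The attraction of those with a step outside the windows contributes $O(d/r)$. The attraction between $J_j$ and the other windows contributes $M_j\bar\mu_j(Y)+O(d\lambda^{-2})$. So the mean of $\mu$ over $B$ is $\bar\mu_j(Y)+O(\sqrt r)$. The oscillation of $\mu$ on $[y_j-2r,y_j+2r]$ is at most $2\sqrt{rD}$, and \eqref{eq..value} follows.

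2. Let $t_1\le s\le t\le t_2$ with $t-s\le\tau$, and write $\Delta=Y(t)-Y(s)$. Let $\varphi$ be the periodic piecewise linear function with nodes $y_k(s)$ that equals $1$ when $k\equiv j\pmod K$ and $0$ at the other nodes. Then
\[
\int_0^1\varphi\,(h_{Y(t)}-h_{Y(s)})\,\D x=-\sum_{k=1}^KM_k\int_{y_k(s)}^{y_k(t)}\varphi\,\D x=-M_j\Delta_j+O(|\Delta|^2/\lambda).
\]
By \eqref{eq..weak} and Proposition \ref{prop..heights},
\begin{equation}\label{eq..increment}
M_j\Delta_j=\int_s^t\Big[F\sum_{i=1}^N\varphi(x_i)\frac{l_i+l_{i-1}}2-\int_0^1\varphi_x\mu_x\,\D x\Big]\D t'+O\Big(\frac{|\Delta|^2}\lambda+d\Big).
\end{equation}
The bracket is $O(\lambda^{-1}(1+\sqrt D))$. Since $\Delta$ is continuous in $t$ and vanishes at $t=s$, we may absorb the quadratic term. Using \eqref{eq..budget}, we get
\begin{equation}\label{eq..Delta}
|\Delta|\le C\lambda^{-1}\Big(\tau\int_s^t(1+D)\Big)^{1/2}+Cd\le r.
\end{equation}

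The integral $\int_0^1\varphi_x\mu_x$ is a difference of two difference quotients of $\mu$ at the nodes $y_k(s)$. By \eqref{eq..Delta}, we can evaluate it with \eqref{eq..value}. The flux sum is the trapezoidal rule for $\varphi$ on the steps. This rule is exact for the corresponding function with nodes $y_k(t')$, which differs from $\varphi$ by $O(r/\lambda)$. Hence the bracket in \eqref{eq..increment} equals
\[
M_jb_j(Y(t'))+O\big(\lambda^{-3}\sqrt r\,(1+\sqrt D)\big).
\]
Now sum \eqref{eq..increment} over at most $C/\tau$ consecutive intervals. By \eqref{eq..budget} and \eqref{eq..Delta}, the total error is at most
\[
C\lambda^{-3}(\sqrt r+\tau)\log N+Cd/\tau\le C\lambda^{-3}d^{1/16}\log N.
\]
Since $d\le N^{-\beta/4}$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm..limit}]
1. By \eqref{eq..holder} and $t_0\le CN^{-1/n}$, we may decrease $\beta$ so that $\beta\le\frac1{4(n+2)}$ and $\norm{h^N(t)-\bar h(t)}_1\le N^{-\beta}$ on $[0,t_0]$.

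Now let $t_1$ be $t_0$ or a collision time, and suppose that this bound holds at $t_1$. We use the heights and the marked steps that belong to $\bar h(t_1)$. Let $T_*\le\infty$ be the next collision time. We will prove the bound, with a smaller exponent, on $[t_1,\min(T_*,T)]$.

2. Put $\lambda=N^{-\beta_1}$ with $0<\beta_1\le\beta/100$. Let $t_N$ be the first time after $t_1$ at which $\ell(\bar Y)=2\lambda$, or $t_N=T$ if there is no such time before $T$. Consider the maximal subinterval of $[t_1,t_N]$, starting at $t_1$, on which $|Y-\bar Y|\le\lambda/2$. There, every configuration on the segment from $Y$ to $\bar Y$ has smallest gap at least $\ell(\bar Y)/2\ge\lambda$. Hence
\[
|b(Y)-b(\bar Y)|\le C\ell(\bar Y)^{-3}|Y-\bar Y|.
\]
Proposition \ref{prop..motion}, Gronwall's inequality, and \eqref{eq..lcube} give
\[
|Y-\bar Y|\le C\lambda^{-C_2}N^{-\beta/64}\log N,
\]
where $C_2$ depends only on $F$ and the heights. Choose $\beta_1$ so that $(C_2+1)\beta_1<\beta/64$. The right side is then $o(\lambda)$, so the subinterval is all of $[t_1,t_N]$. By Proposition \ref{prop..heights}, $\norm{h^N-\bar h}_1\le C\lambda$ there.

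3. If $t_N<T$, then \eqref{eq..remaining} gives $T_*-t_N\le C\lambda^\kappa$. It also shows that $\bar h$ moves by at most $C\lambda^\kappa$ on $[t_N,T_*]$. By \eqref{eq..holder}, $h^N$ moves by at most a negative power of $N$ on $[t_N,\min(T_*,T)]$. This gives the required bound up to and including $\min(T_*,T)$.

If $T_*<T$, we restart at $T_*$ with the merged bunches. There are at most $K-1$ restarts, and none of the exponents depends on $T$.
\end{proof}

\section{The profile of a bunch}\label{sec..profile}

In this section $n=2$, so $V'(z)=z^{-1}-2a_N^2z^{-3}$. Stieltjes' relation
\[
\sum_{j\ne i}\frac1{\xi_i^{(k)}-\xi_j^{(k)}}=\xi_i^{(k)}
\]
and the bound $|\xi_i^{(k)}|<\sqrt{2k+1}$ are in \cite[Chapter VI]{Szego}. The sum of squares used below is classical in the theory of the Calogero model \cite{Calogero1977,Agarwal2019}. We combine it with two maximum principles.

\begin{prop}[rigidity of a bunch]\label{prop..rigidity}
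Let $x_1<\dots<x_k$ have mean $\bar x$ and width $w=x_k-x_1$. Put $f_i=\sum_{j\ne i}V'(x_i-x_j)$ and $x_i^*=\bar x+a_N\xi_i^{(k)}$. Then $f=0$ when $x=x^*$, and in general
\[
\max_i|x_i-x_i^*|\le\frac{w^2}k\max_i|f_i|.
\]
\end{prop}

\begin{proof}
Let
\[
s_i=\sum_{j\ne i}\frac1{x_i-x_j},\qquad(\mathcal Lv)_i=\sum_{j\ne i}\frac{v_i-v_j}{(x_i-x_j)^2},
\]
so that $\mathcal Lx=s$. In $\sum_is_i^2$ the terms with three distinct indices cancel, and so $\sum_is_i^2=\sum_{i\ne j}(x_i-x_j)^{-2}$. Differentiating in $x_i$ gives $(\mathcal Ls)_i=2\sum_{j\ne i}(x_i-x_j)^{-3}$. Therefore
\[
f=\mathcal Lg,\qquad g_i:=x_i-\bar x-a_N^2s_i.
\]
By Stieltjes' relation, $g=0$ when $x=x^*$, and hence $f=0$.

In general $\sum_ig_i=0$. At an index where $g$ is largest, $f_i\ge w^{-2}\sum_j(g_i-g_j)=kg_i/w^2$. The same argument applies to $-g$, so $|g|\le w^2|f|/k$. Next, $v=x-x^*$ satisfies
\[
g_i=v_i+a_N^2\sum_{j\ne i}\frac{v_i-v_j}{(x_i-x_j)(x_i^*-x_j^*)}.
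\]
All the denominators are positive. Evaluating at the largest and the smallest $v_i$ gives $|v|\le|g|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm..profile}]
Part (a) is contained in Proposition \ref{prop..rigidity}.

For (b), take a time in one of the intervals $[t_1,t_N]$ from the proof of Theorem \ref{thm..limit} at which $D\le1/d$. By that proof and \eqref{eq..budget}, the times excluded in this way have measure at most a negative power of $N$. We use the notation of the proof of Proposition \ref{prop..heights}, where now $\delta\le Cd$.

At such a time, $\nu=o(1)$ and $|u|\le d\sqrt D\le\sqrt d$. So \eqref{eq..mid} shows that there is no step with $\frac12\le|z_i|\le3$. The core therefore has width $w\le d$ in the variable $x$, and it is at distance at least $2d$ from every other step. It contains $k=(M+O(d))N$ steps, and its mean is within $C\lambda$ of $\bar y_j$.

The contribution of all other steps to $\mu_i$ is a function of $x_i$. On the convex hull of the core, its derivative is at most $C(\delta d^{-2}+\lambda^{-2})\le C/d$ in absolute value. The internal forces $f_i$ sum to zero, so they are bounded by their oscillation:
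\[
\frac1N\max_i|f_i|\le\sqrt{wD}+Cw/d\le C\sqrt{w/d}.
\]
By Proposition \ref{prop..rigidity}, the core is within $Cw^{5/2}d^{-1/2}=o(w)$ of the Hermite configuration $x^*$. The latter has width at most $CN^{-1/2}$, so $w\le CN^{-1/2}$. The distance to $x^*$ is then at most $CN^{-5/4}d^{-1/2}$. This is less than $N^{-6/5}$, because $d\ge N^{-1/32}$.
\end{proof}

\section{Comparison with the continuum model}\label{sec..continuum}

Now $\rho=h_x$ is a periodic probability density. Let $W$ be the periodic function of mean zero with $W_{xx}=\rho-1$. Equation \eqref{eq..PDE} conserves the mean of $h-x$. In terms of $W$ it is the $L^2$ gradient flow \cite{Gao2017,Gao2020} of the energy studied in \cite{Luo2022},
\begin{gather*}
E_\eps=-\frac12I(\rho,\rho)+\eps\int_0^1\Phi(\rho)\,\D x,\qquad\Phi(\rho)=\rho\log\rho+\frac{\gamma\rho^{n+1}}{n(n+1)},\\
I(\sigma,\sigma')=-\int_0^1\!\!\int_0^1\log|\sin\pi(x-y)|\,\sigma(x)\sigma'(y)\,\D x\,\D y.
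\end{gather*}
We set $E_\eps=+\infty$ unless $0\le\rho\in L^{n+1}$. The Fourier multiplier of $I$ is $1/(2|k|)$ for $k\ne0$, while $\Phi''\ge c>0$. Hence $E_\eps+C_\eps\norm{W}_{L^2}^2$ is convex for some $C_\eps$. The sublevel sets of $E_\eps$ are bounded in $\rho\in L^{n+1}$, and $I$ is weakly continuous on such sets, so $E_\eps$ is lower semicontinuous. By the solution of \eqref{eq..PDE} we mean the unique gradient flow given by Appendix \ref{app..flow}.

Write $L=\frac1n|\log\eps|$ and $\mathcal M=\sum_{j=1}^KM_j^2$.

\begin{prop}[energy and slope near a staircase]\label{prop..slope}
Fix a configuration $Y$ whose bunch heights are not all equal. There are $C,c,\eta_0>0$, depending on $Y$, such that the following holds for $0<\eta\le\eta_0$ and $\eps\le\eps_0(\eta)$. If $\norm{h-h_Y}_1\le\eta$, then
\begin{equation}\label{eq..lower}
E_\eps\ge-\tfrac L2(\mathcal M+C\eta).
\end{equation}
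If also $E_\eps\le-\frac L2(\mathcal M-\eta)$, then every element of $\partial E_\eps(W)$ has $L^2$ norm at least $cL$.
\end{prop}

\begin{proof}
We may assume $E_\eps<\infty$. Let $w=\eps^{1/n}$ and $Q=\eps\int_0^1\rho^{n+1}$. For $|z|\le\frac12$,
\[
0\le-\log|\sin\pi z|\le L+\log_+(w/|z|).
\]
Jensen's inequality gives $w\norm{\rho}_{L^2}^2\le Q^{1/n}$. By Young's convolution inequality,
\[
0\le I(\sigma,\sigma')\le L\norm{\sigma}_1\norm{\sigma'}_1+2Q^{1/n}\qquad\text{if }0\le\sigma,\sigma'\le\rho.
\]

For $1\le j\le K$, let $\rho_j$ be the restriction of $\rho$ to the arc of radius $\ell(Y)/4$ about $y_j$. Let $\rho_0$ be the remainder, and for this proof put $M_0=0$. Since $h$ is monotone, $\norm{\rho_j}_1=M_j+O(\eta)$ for $0\le j\le K$. Distinct arcs are separated, so their interaction is $O(1)$. For $\eps$ small we obtain
\begin{equation}\label{eq..Ij}
I_j:=I(\rho_j,\rho)\le(M_j^2+C\eta)L+4Q^{1/n},\qquad0\le j\le K.
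\end{equation}
Now $E_\eps\ge-\frac12\sum_jI_j+cQ-1$, and $n>1$. Hence $E_\eps\ge-\frac L2(\mathcal M+C\eta)+\frac c2Q$, which proves \eqref{eq..lower}.

Under the additional assumption, $Q\le C\eta L$ and $\sum_jI_j\ge(\mathcal M-2\eta)L$. With \eqref{eq..Ij}, this forces $I_j=(M_j^2+O(\eta))L$ for each $j$. Choose two bunches with $M_j>M_k$, and vary $\rho$ in the direction
\[
\sigma=\frac{\rho_j}{\norm{\rho_j}_1}-\frac{\rho_k}{\norm{\rho_k}_1}.
\]
This is admissible, because $\sigma$ has mean zero and $|\sigma|\le C\rho$. The corresponding variation of $W$ has $L^2$ norm at most $C$. Since $|\rho\Phi'(\rho)|\le C(1+\rho^{n+1})$, the derivative of $E_\eps$ in this direction is
\[
-\frac{I_j}{\norm{\rho_j}_1}+\frac{I_k}{\norm{\rho_k}_1}+O(1+Q)=-\big(M_j-M_k+O(\eta)\big)L.
\]
This is at most $-cL$ when $\eta_0$ is small, and the bound on $\partial E_\eps(W)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm..continuum}]
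The ramp datum has $\rho=M_j\eps^{-1/n}$ on the $j$th ramp and $\rho=0$ elsewhere. Its energy is therefore $-\frac L2\mathcal M+O(1)$.

Apply Proposition \ref{prop..slope} at $Y^0$ with some $\eta\le\eta_0$. Let $s_\eta$ be the first time at which $\norm{h^\eps-h_{Y^0}}_1=\eta$. For almost every earlier time we have $\norm{W_t}_{L^2}\ge cL$, so $\dot E_\eps\le-cL^2$. Then \eqref{eq..lower} gives $s_\eta\le C/L$. By \eqref{eq..interp}, $\norm{W(s_\eta)-W(0)}_{L^2}\ge c\eta^2$. The energy lost by time $s_\eta$ is thus
\[
\int_0^{s_\eta}\norm{W_t}_{L^2}^2\,\D t\ge cL\int_0^{s_\eta}\norm{W_t}_{L^2}\,\D t\ge c\eta^2L.
\]
Consequently $E_\eps\le-\frac L2(\mathcal M+c\eta^2)$ for all $s\ge s_\eta$.

Now apply \eqref{eq..lower} at $Y$, with a radius $\eta'$ so small that $C\eta'<c\eta^2$. It shows that $\norm{h^\eps(s)-h_Y}_1>\eta'$ for all $s\ge s_\eta$ and all small $\eps$. This proves the first assertion. If $Y\ne Y^0$, choose $\eta<\frac12\norm{h_Y-h_{Y^0}}_1$. Then $\norm{h^\eps(s)-h_Y}_1\ge\eta$ for $s\le s_\eta$ as well. The last assertion follows from Theorem \ref{thm..limit}, with $Y=\bar Y(t)$.
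\end{proof}

\begin{rmk}
Theorem \ref{thm..continuum} is compatible with the consistency theorem of \cite{Luo2022}, which concerns a fixed smooth surface. Heuristically, the two models part ways on the terraces. In \eqref{eq..PDE}, the term $\eps h_{xx}/h_x$ can sustain a large chemical potential there with an exponentially small density, which represents far less than one step. Material can then pass from a small bunch to a large one. In \eqref{eq..steps}, a step on a terrace feels the attraction of the nearby bunch by \eqref{eq..mid}, and this closes the channel.
\end{rmk}

\appendix

\section{The maximal inequality on the line}\label{app..maximal}

We use the uncentered Hardy--Littlewood inequality in the following form.

\begin{thm}[weak-type maximal inequality]
Let $\sigma$ be a finite positive measure on $\sR$. Let $\sigma^*(a)$ be the supremum of $\sigma(J)/|J|$ over the bounded open intervals $J$ containing $a$. Then $|\{\sigma^*>\lambda\}|\le2\sigma(\sR)/\lambda$ for every $\lambda>0$.
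\end{thm}

Indeed, a compact subset of $\{\sigma^*>\lambda\}$ is covered by finitely many intervals with $|J|<\sigma(J)/\lambda$. A minimal subcover covers no point more than twice.

\section{Gradient flows of semiconvex functionals}\label{app..flow}

\begin{thm}[Brezis {\cite[Chapter III]{Brezis}}]
Let $E$ be a proper lower semicontinuous functional on a Hilbert space, and suppose that $E+C\norm{\cdot}^2$ is convex. Put $\partial E(W)=\partial(E+C\norm{\cdot}^2)(W)-2CW$. If $E(W_0)<\infty$, there is a unique curve $W\in H^1_{\rm loc}([0,\infty))$ with $W(0)=W_0$ and $-W_t\in\partial E(W)$ almost everywhere. The function $E(W(t))$ is locally absolutely continuous, with derivative $-\norm{W_t}^2$ almost everywhere.
\end{thm}

\end{document}
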